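\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,latexsym}

\title{The boundary map is the only obstruction to opening a gap:\\
a converse to the bulk-edge correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ex}{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Ii}{{\mathcal I}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Zz}{{\mathcal Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\gap}{\mathop{\rm gap}}
\newcommand{\spec}{\mathop{\rm spec}}
\newcommand{\dist}{\mathop{\rm dist}}
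\newcommand{\sgn}{\mathop{\rm sgn}}
\newcommand{\bew}{\noindent{\bf Proof:} }
\newcommand{\eb}{\hfill $\Box$\medskip}

\begin{document}
\maketitle

\begin{abstract}
A non-trivial boundary class in $K$-theory prevents a Hamiltonian from having a spectral gap. We prove a sharp converse. The distance from a short-range Hamiltonian to the gapped ones equals the half-width of the energy window at which its boundary class becomes trivial. This holds in every dimension and in all ten symmetry classes, for arbitrary disorder and geometry, without a bulk gap and without adding orbitals. In the plane, and without symmetries, it follows that spectrum at the Fermi level withstands all weak local perturbations if and only if two insulators with different Hall conductances occur at infinity. Continuous magnetic Schr\"odinger operators are included.
\end{abstract}

\section{Motivation and main result}

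Kellendonk and Schulz-Baldes \cite{KS}, following their work with Richter \cite{KRS}, derived the edge states of a quantum Hall system from a boundary map. This map sends the class of the Fermi projection of a gapped bulk to a class in the $K$-theory of the edge algebra. If the image is not zero, the gap is filled by edge spectrum which no weak perturbation can remove. It is widely taken for granted that the argument can be reversed, so that gapless states are stable {\em only} when topology protects them. Exactness in $K$-theory gives much less. It produces a gap after an unspecified number of orbitals has been added and a perturbation of uncontrolled size has been applied. In this article we prove the full converse and determine exactly how strong the protection is.

\medskip

Let $H$ be a Hamiltonian in an algebra $\Aa$ of short-range operators on $\Z^d$, with Fermi level $0$. We do not assume that the system is divided into a bulk and a boundary, because $H$ itself provides such a division. The continuous functions of $H$ which vanish outside $(-\eps,\eps)$ generate an ideal $\Ii_\eps$, and hence an extension
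\begin{equation}\label{eq-ext}
0\;\longrightarrow\;\Ii_\eps\;\longrightarrow\;\Aa\;\longrightarrow\;\Aa/\Ii_\eps\;\longrightarrow\;0\;.
\end{equation}
In the quotient, $H$ is gapped and defines a $K$-class. Let $\beta_\eps(H)$ be its image under the boundary map. For a half-plane with edge states in a bulk gap, this is the class of the edge unitary of \cite{KS}. If $\beta_\eps(H)$ vanishes, it also vanishes for all larger $\eps$. We set
\begin{equation}\label{eq-rho}
\rho(H)\;=\;\inf\{\eps>0\,|\,\beta_\eps(H)=0\}\;.
\end{equation}
Our main result, Theorem~\ref{thm-main}, is the formula
\begin{equation}\label{eq-main}
\inf\{\,\|V\|\;|\;0\notin\spec(H+V)\}\;=\;\rho(H)\;,
\end{equation}
where $V$ runs through the finite range perturbations which have the symmetries of $H$ and act on the same Hilbert space. In the plane the right hand side can be computed (Theorem~\ref{thm-plane}). Consider the limits $H_\om$ of translates of $H$, and let $\nu(\om)$ be the Hall conductance of those which are gapped. Without symmetries,
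\begin{equation}\label{eq-plane}
\rho(H)\;=\;\sup\big\{\min\{\gap(H_\om),\gap(H_{\om'})\}\;\big|\;\nu(\om)\neq\nu(\om')\big\}\;,
\end{equation}
where $\gap$ is the distance from $0$ to the spectrum and $\sup\emptyset=0$. In this sense all stable gapless spectrum in the plane is quantum Hall edge spectrum.

\medskip

The implication from topology to edge states has been extended to all dimensions and symmetry classes \cite{PS,BKR,Kub,AMZ}, to curved boundaries \cite{LT,DZ,DSZ,MS} and to mobility gaps, see \cite{BY} for a recent result. The inequality $\geq$ in (\ref{eq-main}) is the usual homotopy argument. The fact that large regions with different Hall conductances force spectrum is due, in nearly the form used here, to Drouot and Zhu \cite{DZ}. What is new is the inequality $\leq$. Its closest relatives belong to the theory of $C^*$-algebras: R{\o}rdam's formula for the distance to the invertible elements \cite{Ror}, and the lifting of projections modulo ideals of real rank zero \cite{BP}. Real rank zero is not available here, as Li and Willett showed for the uniform Roe algebra of $\Z^2$ \cite{LW}.

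\medskip

The proof first opens a gap with the help of auxiliary orbitals, in such a way that no state of $H$ outside the energy window is changed. It then removes these orbitals by exchanging them with wave packets inside the window. The window may contain very few states compared to the number of orbitals. We therefore remove the orbitals in finitely many sparse families, using the same wave packets each time. This is modelled on cancellation in the stable range for vector bundles and projective modules \cite{Rie}.

\medskip

The result has two limitations. The range of $V$ is finite, but we do not bound it, and $V$ is in general not a potential. Also, we only treat independent particles and true spectral gaps; nothing is claimed about Anderson localization.

\medskip

Sections~\ref{sec-C} and \ref{sec-K} introduce the algebras and the boundary class. Section~\ref{sec-main} contains the proof of (\ref{eq-main}) and Section~\ref{sec-plane} that of (\ref{eq-plane}). Section~\ref{sec-hall} applies the result to the continuous operators of \cite{KS}.

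\section{$C^*$-algebraic preliminaries}\label{sec-C}

\subsection{Symmetries}

All Hilbert spaces are regarded as real, and multiplication by $\imath$ is counted among the symmetries. Fix a finite group $G$ and a homomorphism $c:G\to\{\pm1\}$. A module is a Hilbert space with an orthogonal $G$-action. A map $T$ between modules is {\em even} if $gT=Tg$ and {\em odd} if $gT=c(g)Tg$ for all $g$. For $c=1$ the two notions agree. An odd self-adjoint unitary is called {\em flat}. We write $W^c$ for the module $W$ with the action multiplied by $c$.

Fix an irreducible module $W_1$. If it carries a flat operator, let $W_0=W_1$. Otherwise let $W_0=W_1\oplus W_1^c$, on which the exchange of the summands is flat. In both cases we fix a flat operator $\sigma_0$ on $W_0$. The space of orbitals at one site is $W=W_0^n$ with $1\leq n\leq\infty$, and $\sigma=\bigoplus\sigma_0$ is a trivial insulator on it. The ten Altland-Zirnbauer classes arise when $G$ is generated by $\imath$ and the time reversal, particle-hole or chiral symmetries present, with $c=-1$ on the last two.

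\begin{lem}\label{lem-mod}
{\rm (i)} A self-adjoint even operator on $W_0$ commuting with $\sigma_0$ is a scalar.
{\rm (ii)} A finite dimensional submodule of a multiple of $W_0$ which carries a flat operator is a multiple of $W_0$.
{\rm (iii)} If $B$ is odd and self-adjoint on a finite multiple of $W_0$, there is a flat $\tau$ with $\tau B=B\tau=|B|$.
\end{lem}

\bew For $W_0=W_1$, (i) and (ii) follow from irreducibility. In the other case, let $W'$ be isomorphic to $W_1$ or $W_1^c$. An odd self-adjoint operator on $W'$ has scalar square, so it vanishes, since $W'$ carries no flat operator. Hence, if $\tau$ is flat on a module containing $W'$, then $\tau W'\perp W'$, and $W'\oplus\tau W'\cong W_0$ is $\tau$-invariant. Induction gives (ii). Applying (ii) to an eigenspace gives (i).

For (iii), $\sgn B$ is flat on $(\ker B)^\perp$. By (ii) this space is a multiple of $W_0$, hence so is $\ker B$. We extend $\sgn B$ by copies of $\sigma_0$. \eb

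\subsection{Local operators}

We use the maximum norm on $\Z^d$. A set is $R$-separated if its points have mutual distances larger than $R$.

\begin{defn}
A pattern class is a translation invariant Boolean algebra $\Pp$ of subsets of $\Z^d$ which contains, for every $R$, a finite partition of $\Z^d$ into $R$-separated sets.
\end{defn}

Fix $\Pp$. A function on $\Z^d$ is {\em simple} if it takes finitely many values and its level sets lie in $\Pp$. An operator $T$ between spaces of the form $\ell^2(\Z^d,W)$ is {\em local} of range $R$ if its matrix elements $T(x+v,x)$ have finite rank, vanish for $|v|>R$, and are simple functions of $x$. Norm limits of local operators are called {\em controlled}. The same terms apply to operators between ranges of local projections. By averaging over $G$, even or odd controlled operators have local approximants of the same kind.

The controlled operators on $\Hh=\ell^2(\Z^d,W)$ form a real $C^*$-algebra $\Aa$, and we put $\Aa^+=\Aa+\RR1$. The uniform closure of the real simple functions is $C(\Omega,\RR)$ for a compact totally disconnected space $\Omega$, in which $\Z^d$ is a dense orbit. Then $\Aa$ is the crossed product $C(\Omega,\RR)\rtimes\Z^d$ tensored with the compact operators on $W$.

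\begin{ex}{\rm
If $\Pp$ consists of all subsets and $n<\infty$, then $\Aa$ is the uniform Roe algebra. It contains all bounded short-range lattice Hamiltonians, whatever their disorder or magnetic field. If $\Pp$ consists of the periodic sets, local operators are periodic. If $\Pp$ is generated by the occurrence sets of finite patches in a pattern with freely acting hull, local operators are pattern equivariant. The perturbations we construct are always local for the given $\Pp$.}
\end{ex}

Any function of finitely many translates of simple functions is simple. So a choice made at each site, depending only on the values of finitely many simple functions within a fixed distance, is again simple. We call this a {\em local rule}. For example, each set in $\Pp$ has a maximal $R$-separated subset in $\Pp$: go through the classes of an $R$-separated partition and add at each stage all points which are still allowed.

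\subsection{Hamiltonians and their low energy ideals}

\begin{defn}
For $n<\infty$, a Hamiltonian is an odd self-adjoint element of $\Aa$. For $n=\infty$ we assume $c=1$ and take $\sigma=1$, and a Hamiltonian is an even self-adjoint operator $H$, bounded below, with $e^{-H}\in\Aa$. A perturbation is an odd self-adjoint element of $\Aa$.
\end{defn}

By the resolvent identity, a perturbed Hamiltonian is a Hamiltonian. For $\eps>0$ put $f_\eps(\lambda)=\max\{-1,\min\{1,\lambda/\eps\}\}$ and
$$
h\;=\;f_\eps(H)\in\Aa^+\;,\qquad k\;=\;(1-h^2)^{1/2}\in\Aa\;.
$$
Then $h$ is odd and $k$ is even. Let $\Hh_\eps$ be the spectral subspace of $H$ for $(-\eps,\eps)$ and $\Hh_\eps^\perp$ its complement in $\Hh$. On the latter $h=\sgn H$ and $k=0$. The ideal $\Ii_\eps$ in (\ref{eq-ext}) is the closed ideal generated by $k$. We write $\equiv$ for equality modulo matrices over $\Ii_\eps$.

Let $1_Y$ be the projection onto the sites in $Y$. The function $w(x)=\|k1_{\{x\}}\|$ is a uniform limit of simple functions. Hence for each $\kappa>0$ there is a set $Y_\kappa\in\Pp$ with
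$$
\{w\geq2\kappa\}\;\subset\;Y_\kappa\;\subset\;\{w\geq\kappa\}\;.
$$
Call $Y\in\Pp$ {\em active} if it lies within bounded distance of some $Y_\kappa$. Near an active set one finds orthonormal wave packets with energies in the window.

\begin{lem}\label{lem-room}
Let $Y$ be active. There are $Z\in\Pp$ and $R_0$ such that $Y$ lies within distance $R_0$ of $Z$, a simple family of irreducible submodules $W_z\subset W$, and an even controlled isometry
$$
J:\;\Zz=\bigoplus_{z\in Z}W_z\;\longrightarrow\;\Hh
$$
with range in $\Hh_\eps$. The projection onto $\Zz$ lies in $\Ii_\eps$.
\end{lem}

\bew Let $Y$ lie within bounded distance of $Y_\kappa$. Choose an even local $\tilde k$, of range $R$, with $\|k-\tilde k\|\leq\kappa/3$. Let $Z\in\Pp$ be a maximal $2R$-separated subset of $Y_\kappa$. For $z\in Z$ choose, by a local rule, an irreducible $W_z$ in the top eigenspace of $1_{\{z\}}\tilde k^*\tilde k1_{\{z\}}$. On each $W_z$ the operator $\tilde k$ is bounded below by $2\kappa/3$, and the images are mutually orthogonal. So the restriction $T$ of $k$ to $\Zz$ is bounded below by $\kappa/3$. Put $J=T(T^*T)^{-1/2}$. The last claim holds because $T^*T\in\Ii_\eps$ is invertible on $\Zz$. \eb

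The next lemma is an instance of the known description of ideals by supports, {\sl cf.}\ \cite{CW}.

\begin{lem}\label{lem-ideal}
$\Ii_\eps$ is the closure of the set of local operators $T$ such that $T=1_YT1_Y$ for some active $Y$.
\end{lem}

\bew Such a $T$ is a finite sum of terms $aeb$, with $a,b$ local and $e$ the projection onto $\Zz$ from Lemma~\ref{lem-room}. Thus $T\in\Ii_\eps$. Finite unions and bounded neighbourhoods of active sets are active, so the closure is an ideal. It remains to show that it contains $k$.

Let $\tilde k$ be local of range $R$ with $\|k-\tilde k\|\leq\delta$. Tile $\Z^d$ by cubes $Q$ of side $l=2R+1$, coloured periodically with $2^d$ colours. For cubes of one colour the operators $\tilde k1_Q$ have orthogonal ranges. Moreover $\|k1_{Q\setminus Y_\kappa}\|\leq2\kappa l^d$. Therefore
$$
\|k(1-1_{Y_\kappa})\|\;\leq\;\delta+2^d(\delta+2\kappa l^d)\;.
$$
Choosing first $\delta$ and then $\kappa$ small, we approximate $k$ by $1_{Y_\kappa}\tilde k1_{Y_\kappa}$. \eb

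\section{$K$-theoretic preliminaries}\label{sec-K}

\subsection{The boundary class}

The even and odd elements of $\Aa^+$ are the two components of a graded real $C^*$-algebra. Its van Daele group \cite{vD} consists of the homotopy classes of flat matrices of even size, stabilized by adding $\sigma\oplus-\sigma$. This is the group which classifies insulators with the given symmetries \cite{Kel}.

Since $h^2\equiv1$, the matrix $h\oplus-\sigma$ defines an element of the van Daele group of $\Aa^+/\Ii_\eps$. We define $\beta_\eps(H)$ as its image under the boundary map. For $c=1$, flat operators have the form $1-2p$ with $p$ an even projection, and $\beta_\eps(H)$ is the usual boundary of the $K_0$-class of $(1-h)/2$. In the complex case without symmetries (class A) it is, up to sign, the $K_1$-class of $e^{\pi\imath(1-h)}$, as in \cite{KS}. We need only the following standard consequence of exactness.

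\begin{lem}\label{lem-lift}
$\beta_\eps(H)=0$ if and only if there are a finite direct sum $\sigma'$ of copies of $\pm\sigma$ and a flat matrix $t$ over $\Aa^+$ with $t\equiv h\oplus\sigma'$.
\end{lem}

\bew By exactness \cite{vD}, $\beta_\eps(H)=0$ means that some $h\oplus\sigma'$ is homotopic, over the quotient, to the image of a flat matrix over $\Aa^+$. Two nearby flat elements $x,y$ are conjugate by the unitary part of $1+yx$, which is the exponential of an even skew-adjoint element. Such exponentials lift. So if one end of a homotopy has a flat lift, so has the other. \eb

For $\eps<\eps'$ we have $\Ii_\eps\subset\Ii_{\eps'}$ and $f_\eps(H)-f_{\eps'}(H)\in\Ii_{\eps'}$. Hence $\beta_\eps(H)=0$ implies $\beta_{\eps'}(H)=0$. For large $\eps$ one has $h\equiv\sigma$, so the number $\rho(H)$ in (\ref{eq-rho}) is finite.

\subsection{The boundary class obstructs gaps}

\begin{prop}\label{prop-easy}
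If $V$ is a perturbation with $0\notin\spec(H+V)$, then $\rho(H)\leq\|V\|$.
\end{prop}

\bew Let $\eps>\|V\|$ and $0<\eps'<\min\{\eps-\|V\|,\gap(H+V)\}$. Put $H_\lambda=H+\lambda V$ for $0\leq\lambda\leq1$. In the complexified quotient by $\Ii_\eps$, the resolvent of $H$ has norm at most $(\eps-\eps')^{-1}$ at non-real points $z$ with $|z|\leq\eps'$. By the resolvent identity the resolvent of $H_\lambda$ is bounded there as well. So $H_\lambda$ has no spectrum in $(-\eps',\eps')$ in the quotient.

The continuous path $f_{\eps'}(H_\lambda)$ is therefore flat modulo $\Ii_\eps$. It starts at an operator $\equiv h$ and ends at a flat element of $\Aa^+$. Thus $\beta_\eps(H)=0$. \eb

\section{Opening a gap inside an energy window}\label{sec-main}

Fix $H$ and $\eps$. An {\em auxiliary space} is a finite sum $\Kk=\bigoplus_j\ell^2(Y_j,W_0)$ with $Y_j\in\Pp$.

\begin{defn}
A flattening of $H$ with auxiliary space $\Kk$ is a flat operator $s$ on $\Hh\oplus\Kk$, controlled up to a multiple of the identity, which coincides with $\sgn H$ on $\Hh_\eps^\perp$.
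\end{defn}

Being self-adjoint, a flattening leaves $\Hh_\eps\oplus\Kk$ invariant. Our goal is a flattening with $\Kk=0$.

\subsection{A flattening with auxiliary orbitals}

The lift $t$ of Lemma~\ref{lem-lift} mixes states of all energies. We let it act on an auxiliary copy of the system instead of the system itself.

\begin{prop}\label{prop-borrow}
If $\beta_\eps(H)=0$, there is a flattening with $\Kk=\ell^2(Y,W_0^N)$, where $Y$ is active and $N<\infty$.
\end{prop}

\bew Let $t\equiv h\oplus\sigma'$ act on $\Hh\oplus\Hh'$. On $\Hh\oplus\Hh^c\oplus\Hh\oplus\Hh'$ consider
\begin{equation}\label{eq-double}
s_1\;=\;\begin{pmatrix}h&k\\k&-h\end{pmatrix}\oplus t\;\equiv\;h\oplus(-h)\oplus h\oplus\sigma'\;.
\end{equation}
It is flat, because $k$ is odd as a map between $\Hh$ and $\Hh^c$. It equals $\sgn H$ on the subspace $\Hh_\eps^\perp$ of the first summand.

On the second and third summands let $m=(-h)\oplus h$, and let $\phi$ be the flat operator which exchanges them. These two anticommute. Hence $a=m\phi$ is even and skew-adjoint, $a^2\equiv-1$, and $e^{-\pi a/4}me^{\pi a/4}\equiv-am\equiv\phi$. Conjugating $s_1$ by $1\oplus e^{-\pi a/4}\oplus1$ gives a flat operator
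$$
s_2\;\equiv\;h\oplus\sigma''\;,\qquad\sigma''=\phi\oplus\sigma'\;,
$$
which still equals $\sgn H$ on $\Hh_\eps^\perp$. The operator $\sigma''$ acts on each site separately, in the same way at all sites.

By Lemma~\ref{lem-ideal}, $s_2-h\oplus\sigma''$ is within $1/2$ of a local operator $T$ supported on an active set $Y$. This $T$ has only finitely many different matrix elements, all of finite rank. So there is a finite dimensional $\sigma''$-invariant submodule $W'$ of the auxiliary orbitals such that $T=\Pi T\Pi$, where $\Pi$ projects onto $\Hh\oplus\ell^2(Y,W')$. By Lemma~\ref{lem-mod}, $W'\cong W_0^N$. As $\Pi$ commutes with $h\oplus\sigma''$, we get $\|(1-\Pi)s_2\Pi\|\leq1/2$, so that $(\Pi s_2\Pi)^2\geq\frac34\Pi$. The sign of $\Pi s_2\Pi$ on the range of $\Pi$ is the required flattening. \eb

\subsection{Removing auxiliary orbitals}

Orbitals can be discarded once they are decoupled from the rest. This is achieved by rotating an $s$-invariant subspace onto them.

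\begin{lem}\label{lem-remove}
Let $s$ be a flattening with auxiliary space $\Kk=\Kk'\oplus\Kk''$, and let $\iota$ be the inclusion of $\Kk''$. Suppose $\tau$ is a local flat operator on $\Kk''$ and $\Phi:\Kk''\to\Hh\oplus\Kk$ is even and controlled, with range in $\Hh_\eps\oplus\Kk$, such that
\begin{equation}\label{eq-Phi}
s\Phi=\Phi\tau\;,\qquad\Phi^*\Phi\geq\tfrac12\;,\qquad{\rm Re}\,(\iota^*\Phi)\leq\tfrac14\;,
\end{equation}
where {\rm Re} denotes the self-adjoint part. Then there is a flattening with auxiliary space $\Kk'$.
\end{lem}

\bew The operator $|\Phi|$ commutes with $\tau$, so the isometry $v=\Phi|\Phi|^{-1}$ satisfies $sv=v\tau$. The operator
$$
M\;=\;1-\iota^*v\;=\;(|\Phi|-\iota^*\Phi)\,|\Phi|^{-1}
$$
is invertible, since the first factor has strictly positive self-adjoint part. Put $D=v-\iota$. Then $D^*v=M$ and $D^*D=M+M^*$. These two identities show that
$$
u\;=\;1-DM^{-1}D^*
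$$
is unitary and that $uv=\iota$. Furthermore $u$ is even, $u-1$ is controlled, and $u$ is the identity on $\Hh_\eps^\perp$ because $D^*$ vanishes there. So $usu^*$ is a flattening with $usu^*\iota=\iota\tau$. Restrict it to $\Hh\oplus\Kk'$. \eb

The operator $\Phi$ will be built from the wave packets of Lemma~\ref{lem-room} by counting dimensions. It is essential that the constant
$$
N_0\;=\;3\cdot6^d\,(\dim W_0)^2+1
$$
in the next lemma does not depend on the ranges of the operators involved.

\begin{lem}\label{lem-select}
Let $\Zz$ be as in Lemma~{\rm\ref{lem-room}}. Let $L\geq1$, let $F\in\Pp$ be $2L$-separated, and suppose that every $y\in F$ has at least $N_0$ points of $Z$ within distance $L$. Let $S=S^*:\Zz\to\Zz$ and $T:\Zz\to\ell^2(F,W_0)$ be local. Then there is an even local operator $U:\ell^2(F,W_0)\to\Zz$ whose columns $u_y:W_0\to\Zz$ satisfy
\begin{equation}\label{eq-select}
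\|u_y\|=1\;,\qquad Tu_y=0\;,\qquad u_{y'}^*u_y=u_{y'}^*Su_y=0\quad(y'\neq y)\;.
\end{equation}
\end{lem}

\bew Let $R\geq L$ bound the ranges of $S$ and $T$. Write $n(y,r)$ for the number of points of $F$ within distance $r$ of $y$. For $y\in F$ let $r(y)$ be the first of the radii $r=R,5R,5^2R,\dots$ for which
$$
n(y,5r)\;\leq\;6^d\,n(y,r)\;.
$$
If this fails for the first $j\geq1$ radii, then $6^{dj}\leq(2\cdot5^jR+1)^d$. Hence $r(y)$ exists and is bounded by some $r_*$. It is a simple function. Partition $F$ into finitely many $5r_*$-separated sets of $\Pp$ on which $r(y)$ is constant, and treat these sets in order of increasing $r(y)$.

Given $y$, put $r=r(y)$. We look for $u_y$ among the even maps supported within distance $2r$ of $y$. This ball contains at least $N_0\,n(y,r)$ points of $Z$, and each $W_z$ is isomorphic to a summand of $W_0$. So these maps form a real vector space of dimension at least $N_0\,n(y,r)$.

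The equation $Tu_y=0$ concerns only points of $F$ within distance $3r$ of $y$. A point $y'$ treated earlier has $r(y')\leq r$, so its two equations in (\ref{eq-select}) hold automatically unless $|y-y'|\leq5r$. Points of the same set do not constrain each other. The number of real linear equations is therefore at most
$$
3\,(\dim W_0)^2\,n(y,5r)\;<\;N_0\,n(y,r)\;.
$$
Hence there is a solution of norm one, and we choose it by a local rule. The equations with $y$ and $y'$ exchanged follow by taking adjoints. \eb

\begin{thm}\label{thm-flat}
If $\beta_\eps(H)=0$, there is a flat $s\in\Aa^+$ which coincides with $\sgn H$ on $\Hh_\eps^\perp$.
\end{thm}

\bew Take $s$ and $\Kk=\ell^2(Y,W_0^N)$ from Proposition~\ref{prop-borrow}. Take $Z$, $R_0$ and $J$ from Lemma~\ref{lem-room}; they remain fixed throughout. Let $B$ be an odd self-adjoint local operator, of range $R\geq1$, within $1/4$ of the compression of $s$ to $\Kk$. Decompose $Y$ into components by joining points at distance at most $R$. Call a component small if its diameter is at most
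$$
L\;=\;2N_0(2R_0+R+1)\;.
$$

{\em Small components.} Their union is determined by a local rule. Let $\Kk''$ be the part of $\Kk$ over this union. The operator $B$ is block diagonal with respect to the components. Lemma~\ref{lem-mod}(iii), applied to each small block by a local rule, gives a local flat $\tau$ on $\Kk''$ with $\tau B=B\tau=|B|$ there. Put $\Phi=-(\iota+s\iota\tau)$. Then $\Phi$ is even, has range in $\Hh_\eps\oplus\Kk$ and satisfies $s\Phi=\Phi\tau$. Moreover $\Phi^*\Phi$ is within $1/2$ of $2+2|B|$, and $\iota^*\Phi$ is within $1/4$ of $-1-|B|$. So (\ref{eq-Phi}) holds, and Lemma~\ref{lem-remove} removes $\Kk''$.

{\em The other components.} From any of their points $y$ there is a path in $Y$, with steps of length at most $R$, which reaches distance more than $L/2$ from $y$. For $0\leq j<N_0$ it contains a point whose distance from $y$ lies between $j(2R_0+R+1)$ and $j(2R_0+R+1)+R$. These points are $2R_0$-separated, and each is within $R_0$ of $Z$. So $y$ has at least $N_0$ points of $Z$ within distance $L$.

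Write the remaining auxiliary space as a finite sum of spaces $\ell^2(F,W_0)$ with $2L$-separated sets $F\in\Pp$. We remove these one after the other. Let $s$ now denote the current flattening, and $\iota$ the inclusion of the next summand $\Kk''=\ell^2(F,W_0)$. Choose odd local operators $S=S^*$ and $T$ with
$$
\|S-J^*sJ\|\leq\tfrac14\;,\qquad\|T-\iota^*sJ\|\leq\tfrac14\;.
$$
Let $U$ be given by Lemma~\ref{lem-select}. Its columns have orthogonal ranges, so $\|U\|\leq1$. The operators
$$
a_y=u_y^*u_y+\sigma_0u_y^*u_y\sigma_0\;,\qquad
b_y=u_y^*Su_y\sigma_0+\sigma_0u_y^*Su_y
$$
on $W_0$ are even, self-adjoint and commute with $\sigma_0$. By Lemma~\ref{lem-mod}(i) they are scalars, and $a_y\geq1$. Let $\tau$ act at $y$ as $\sigma_0$ if $b_y\geq0$, and as $-\sigma_0$ otherwise. Define
$$
\Phi\;=\;JU+sJU\tau\;.
$$
Again $\Phi$ is even and $s\Phi=\Phi\tau$. Its range is orthogonal to $\Hh_\eps^\perp$, because this holds for $J$ and is preserved by $s$. By (\ref{eq-select}), $\Phi^*\Phi$ is within $1/2$ of the diagonal operator with entries $a_y+|b_y|\geq1$. Finally $\iota^*J=0$ and $TU=0$ give
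$$
\|\iota^*\Phi\|\;=\;\|(\iota^*sJ-T)U\tau\|\;\leq\;\tfrac14\;.
$$
So Lemma~\ref{lem-remove} removes $\Kk''$.

The ranges of $S$ and $T$ may grow from step to step, but the list of summands was fixed beforehand. After finitely many steps no auxiliary orbital is left. \eb

\subsection{The distance formula}

\begin{thm}\label{thm-main}
For every Hamiltonian $H$,
$$
\inf\{\,\|V\|\;|\;0\notin\spec(H+V)\}\;=\;\rho(H)\;.
$$
If $0\in\spec(H)$, then moreover for all $r\geq0$
$$
\sup_{\|V\|\leq r}\;\gap(H+V)\;=\;\max\{r-\rho(H),0\}\;.
$$
In both formulas $V$ may run through all perturbations or only through the local ones.
\end{thm}

\bew Let $r>\eps>\rho(H)$ and take $s$ from Theorem~\ref{thm-flat}. Let $\chi:\RR\to[0,1]$ be even, continuous, compactly supported and equal to $1$ on $[-r,r]$. Then $\chi(H)$ commutes with $s$, and
\begin{equation}\label{eq-V}
V\;=\;r\,\chi(H)\,s
\end{equation}
is a perturbation of norm at most $r$. On $\Hh_\eps$ we have $H+V=H+rs$, with $|H|\leq\eps$. On $\Hh_\eps^\perp$ we have $|H+V|=|H|+r\chi(H)\geq r$. Hence $\gap(H+V)\geq r-\eps$. The operator $V$ is a limit of local perturbations of norm at most $r$. Together with Proposition~\ref{prop-easy}, this proves the first formula and the inequality $\geq$ in the second.

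Conversely, let $0\in\spec(H)$ and $\gap(H+V)=\gamma>0$, so that $\gamma\leq\|V\|$. Then $H+\lambda V$ is invertible for $1-\gamma/\|V\|<\lambda\leq1$. Proposition~\ref{prop-easy} gives $\rho(H)\leq\|V\|-\gamma$. \eb

Systems with a boundary are covered as follows. Let $n<\infty$ and let $H_X$ act on $\ell^2(X,W)$ with $X\in\Pp$. Represent the vacuum by $M\sigma$ on the sites outside $X$, with $M>\|H_X\|$, and call the direct sum $H$. For $\|H_X\|<\eps<M$ one has $h\equiv\sigma$, so $\rho(H)<M$. We may thus take $\eps<M$ in the proof above. Then the vacuum lies in $\Hh_\eps^\perp$ and (\ref{eq-V}) commutes with $1_X$. Hence both formulas hold for $H_X$, with the same number $\rho(H)$ and with perturbations acting on $\ell^2(X,W)$ only.

\begin{ex}[Crystal surfaces]{\rm
Let $\Pp$ be generated by the periodic sets and the half-spaces $\{x_d\leq m\}$, and let $X=\{x_d\leq0\}$. Let $H_X$ be the restriction of a periodic Hamiltonian with gap $\gamma>0$, plus a periodic surface term, in any symmetry class. Suppose $0\in\spec(H_X)$.

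For $\eps\leq\gamma$ the active sets are those within bounded distance of the surface. So $\Ii_\eps$ is the edge algebra, and $\beta_\eps$ does not depend on $\eps$. For $\eps>\gamma$ the whole half-space is active and $\beta_\eps=0$. Hence $\rho$ is either $0$ or $\gamma$.

If the surface can be gapped by some periodic reconstruction, however strong and with any number of added copies of $W_0$, then the sign of the gapped operator provides a lift as in Lemma~\ref{lem-lift}, and $\rho=0$. In that case an arbitrarily weak periodic perturbation of the original orbitals already opens a gap. It can be taken to be supported near the surface, since (\ref{eq-V}) lies in the edge algebra when $\chi$ is supported in $(-\gamma,\gamma)$.}
\end{ex}

For $c=1$ the Fermi level $E$ is arbitrary. Call $E$ {\em protected} if $\rho(H-E)>0$.

\begin{cor}
Let $c=1$ and $n<\infty$. For a dense $G_\delta$ set of Hamiltonians in $\Aa$, the unprotected part of the spectrum is nowhere dense.
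\end{cor}

\bew By Theorem~\ref{thm-main}, $\rho$ is continuous. So the unprotected spectrum is closed, and for fixed $E$ the Hamiltonians for which $E$ is in a gap or protected form an open dense set. Intersect these sets over all rational $E$. \eb

\section{The obstruction in the plane}\label{sec-plane}

We now take $c=1$ and consider the classes A, AI and AII. The even part of $\Aa$ is then $C(\Omega,\FF)\rtimes\Z^d$ tensored with compact operators, where $\FF$ is $\CC$, $\RR$ or the quaternions. In these three cases $K_{-1}(\FF)=0$, while $K_{-2}(\FF)$ is $\Z$, $0$ or $\Z_2$, respectively.

Evaluation along the orbit of $\om\in\Omega$ gives a representation $\pi_\om$ of $\Aa$ on $\Hh$, and $\pi_\om(T)$ is a strong limit of translates of $T$. The {\em limit operator} $H_\om$ is defined by $\varphi(H_\om)=\pi_\om(\varphi(H))$ for $\varphi\in C_0(\RR)$. For $n=\infty$ it may take the value $+\infty$ on a subspace. If $\gap(H_\om)>0$, its Fermi projection $P_\om$ lies in the stabilized uniform Roe algebra.

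Let $d=2$. For a compact totally disconnected $\Z^2$-space $\Omega'$, put $\Bb_0=C(\Omega',\FF)$, $\Bb_1=\Bb_0\rtimes\Z$ and $\Bb_2=\Bb_1\rtimes\Z$. We use the natural exact sequence of Pimsner and Voiculescu \cite{PV} (see \cite{Sch} for real algebras),
$$
K_j(\Bb)\stackrel{1-\alpha_*}{\longrightarrow}K_j(\Bb)\longrightarrow K_j(\Bb\rtimes_\alpha\Z)\stackrel{\partial}{\longrightarrow}K_{j-1}(\Bb)\stackrel{1-\alpha_*}{\longrightarrow}K_{j-1}(\Bb)\;.
$$
Composing two boundary maps gives
$$
\nu:\;K_0(\Bb_2)\longrightarrow K_{-1}(\Bb_1)\longrightarrow K_{-2}(\Bb_0)=C(\Omega',K_{-2}(\FF))\;.
$$
By exactness and naturality the values of $\nu$ are invariant functions, and $\nu$ is onto if $\Omega'$ is a point. Since $K_{-1}(\Bb_0)=0$, the second arrow is injective and $K_0(\Bb_0)\to K_0(\Bb_1)$ is onto. Therefore
\begin{equation}\label{eq-ker}
\ker\nu\;=\;\mbox{image of }K_0(\Bb_0)=C(\Omega',\Z)\;.
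\end{equation}

For the uniform Roe algebra the invariant functions are constant. So each gapped limit operator has an invariant $\nu(\om)=\nu[P_\om]\in K_{-2}(\FF)$. In class AII this is the usual strong $\Z_2$-invariant \cite{Kub}. In class A it is, up to a fixed sign, the Hall conductance in units of $e^2/h$, that is, the Fredholm index of the compression of $(X_1+\imath X_2)/|X_1+\imath X_2|$ to the range of $P_\om$ \cite{BES,ASS}. Indeed, this index is a homomorphism on $K_0$ which vanishes on the group (\ref{eq-ker}) and takes the value $1$.

\begin{thm}\label{thm-plane}
Let $d=2$. In the classes {\rm A}, {\rm AI} and {\rm AII}, $\beta_\eps(H)=0$ if and only if $\nu(\om)$ is the same for all $\om$ with $\gap(H_\om)\geq\eps$. Consequently {\rm(\ref{eq-plane})} holds. In particular, $0$ stays in the spectrum under all sufficiently small perturbations if and only if $H$ has two gapped limit operators with different invariants.
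\end{thm}

\bew Let $\Omega_\eps=\{\om\,|\,\gap(H_\om)\geq\eps\}=\{\om\,|\,\pi_\om(k)=0\}$. This is the closed invariant set on which all translates of the continuous extension of $w$ vanish. By compactness, a set of $\Pp$ is active exactly if its closure in $\Omega$ misses $\Omega_\eps$. By Lemma~\ref{lem-ideal}, the even part of $\Aa/\Ii_\eps$ is therefore the stabilized algebra $\Bb_2$ for $\Omega'=\Omega_\eps$.

Let $x$ be the class of $(1-h)/2$ in its $K_0$-group. By naturality, $\nu(x)$ is the function $\om\mapsto\nu(\om)$. We have $\beta_\eps(H)=0$ if and only if $x$ lifts to $\Omega$.

If $x$ lifts, then $\nu(x)$ extends to a continuous invariant function on $\Omega$. This is constant, because $\Omega$ has a dense orbit. Conversely, let $\nu(x)$ be constant. Subtract the class of a translation invariant element with the same invariant; such a class lifts. By (\ref{eq-ker}) the difference comes from $C(\Omega_\eps,\Z)$. Continuous integer valued functions extend from $\Omega_\eps$ to the totally disconnected space $\Omega$, so $x$ lifts. The remaining statements follow from Theorem~\ref{thm-main}. \eb

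When no limit operator is gapped, the Hall conductance of the new gap can be prescribed. A homogeneous metal thus lies on the boundary of every quantum Hall phase.

\begin{cor}
Consider class {\rm A} with $d=2$ and $n<\infty$, and suppose that $0\in\spec(H_\om)$ for all $\om$. For every $m\in\Z$ there are arbitrarily small local perturbations $V$ such that $H+V$ is gapped with Hall conductance $m$.
\end{cor}

\bew Here $\Ii_\eps=\Aa$ for all $\eps$. In Proposition~\ref{prop-borrow} we may therefore use any flat $t$, and we choose one whose negative spectral projection has index $m$. We may also take $\Pi=1$.

The first summand in (\ref{eq-double}) has index zero, as one sees by deforming $h$ to $0$. The proof of Theorem~\ref{thm-flat} only conjugates by controlled unitaries and discards on-site summands, since $Y=\Z^2$ has no small component. So the final $s$ has index $m$. For $r>\eps$, the operators $\lambda H+rs$ with $0\leq\lambda\leq1$ are invertible. Hence $H+rs$ has index $m$, and so has $H+V$ for a local $V$ close to $rs$. \eb

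\section{Stability of quantum Hall edge spectrum}\label{sec-hall}

\subsection{Continuous magnetic operators}

Let $D\subset\RR^d$ be the interior of a union of closed unit lattice cubes. Consider
$$
H_D\;=\;(-\imath\nabla-A)^2+U
$$
with Dirichlet conditions, where the potential $U$ is bounded and $A$ is $C^1$ with bounded magnetic field. On each cube choose a gauge in which $A$ is bounded by a constant independent of the cube. This identifies $L^2(\RR^d)$ with $\ell^2(\Z^d,W)$, where $W=L^2([0,1]^d)$.

Let $H$ be $H_D-E$ on $D$. On each remaining cube let it be $M$ plus the Neumann Laplacian, where $M>\max\{0,E-\inf\spec(H_D)\}$. We take class A and let $\Pp$ consist of all subsets.

This $H$ is a Hamiltonian in our sense. To see this, let $p_j$ project in every cube onto the first $j$ Neumann eigenfunctions. The sum of the squared $H^1$-norms over the cubes is bounded by the form of $C(H+C)$, so $\|(1-p_j)e^{-H}\|\to0$. By the diamagnetic inequality the matrix elements of $p_je^{-H}p_j$ have uniform Gaussian decay. Hence $e^{-H}\in\Aa$.

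As before $\rho(H)<M$, so Theorems~\ref{thm-main} and \ref{thm-plane} apply to $H_D-E$. The local perturbations are bounded integral operators of finite range on $L^2(D)$.

\subsection{The half-plane}

We return to the setting of \cite{KS}. The magnetic field is constant, $D$ is the half-plane $\{x_2<0\}$, and the potential is read off from a continuous function along an orbit of a compact $\RR^2$-space $\Xi$. We assume that $\Xi$ is minimal, as it is for periodic, almost periodic and repetitive media. The operators on the full plane then have a common spectrum $\Sigma$.

For $E\notin\Sigma$ they also have a common Hall conductance $\sigma_b(E)$. Indeed, the index is translation invariant, and by the trace formula of \cite{ASS} it is continuous on $\Xi$. By \cite{KS}, $\sigma_b(E)$ equals the edge conductance.

\begin{thm}\label{thm-hall}
With $V$ running through the self-adjoint local operators on $L^2(D)$,
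$$
\inf\{\,\|V\|\;|\;E\notin\spec(H_D+V)\}\;=\;
\begin{cases}
\dist(E,\Sigma)&\mbox{if $E\notin\Sigma$ and $\sigma_b(E)\neq0$}\;,\\
0&\mbox{otherwise}\;.
\end{cases}
$$
\end{thm}

\bew Choose the gauges on the cubes by magnetic translation, and take $M>\dist(E,\Sigma)$. Lattice translations differ from magnetic translations by phases which are constant on each cube. So there are three kinds of limit operators.

If the translates move infinitely far into $D$, the limit is an operator on the full plane minus $E$, up to conjugation by such phases. Its gap is $\dist(E,\Sigma)$, and its index is $\sigma_b(E)$ if $E\notin\Sigma$. If they move infinitely far out of $D$, the limit is the vacuum, with gap $M$ and index $0$. If they stay at bounded distance from the edge and the limit is gapped, its Fermi projection is supported in a half-plane. Its index vanishes, because on a half-plane the angular function defining the index can be deformed to a constant.

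Now apply (\ref{eq-plane}) and Theorem~\ref{thm-main}. \eb

For a minimal hull, the two hypotheses under which \cite{KS} finds edge states, a bulk gap and a non-zero Hall conductance, are therefore also necessary for the stability of the spectrum. For instance, let $U=0$ and let $E$ be exactly a higher Landau level. The half-plane carries edge channels of all the lower levels at this energy, and yet an arbitrarily small perturbation of finite range opens a gap at $E$.

\end{document}
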